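\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\SHi}{\mathcal{SH}^{iso}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ui}{\mathbf{1}^{iso}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Mb}{\overline{\mathsf{M}}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\mgl}{\mathrm{MGL}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\HF}{\mathrm{H}\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pu}{\mathcal{P}}
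\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spa}{\mathrm{Sp}^{alg}}
\newcommand{\syn}{\mathrm{Syn}_{\mathbb{F}_2}}
\newcommand{\syna}{\mathrm{Syn}^{alg}_{\mathbb{F}_2}}
\newcommand{\sh}{\mathrm{Sh}^{\mathrm{Sp}}_{\Sigma}}
\newcommand{\Ha}{H^{alg}}
\DeclareMathOperator{\rr}{Re}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}

\title{\textsc{Real isotropic motivic spectra beyond the cellular subcategory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanania identified the cellular objects of the real isotropic motivic category of a real closed field with $\F$-synthetic spectra. We describe the whole category. For a formally real field $k$, we construct a symmetric monoidal functor from $\SHi(k)$ to a category of synthetic spectra, built on finite spectra whose mod $2$ homology carries the structure of a pure motive. We prove that it is an equivalence if and only if all orderings of $k$ are archimedean. In particular, it is an equivalence over $\R$ and over every formally real number field.
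\end{abstract}

\section{Introduction}

Let $k$ be a formally real field. The real isotropic category $\SHi(k)$ is obtained from the stable motivic homotopy category by killing the quadrics $x_0^2+\dots+x_n^2=0$. It was defined by Tanania \cite{T}, following Vishik's theory of isotropic motives \cite{V}. The main theorem of \cite{T} says that, for $k$ real closed, the subcategory $\SHi_{cell}(k)$ generated by the spheres is equivalent to Pstr\k{a}gowski's category $\syn$ of $\F$-synthetic spectra \cite{P}. A functor from $2$-complete real Artin-Tate spectra to synthetic spectra had been found by Burklund, Hahn and Senger \cite{BHS}. Real isotropic Tate motives have since been used by Schemeil \cite{S} in tensor-triangular geometry.

Many varieties lie outside the cellular subcategory. An elliptic curve with two real components is already an example (Corollary \ref{cellular}). Haine and Pstr\k{a}gowski \cite{HP} present all of $\SH(k)$ as a category of sheaves, but the mapping spaces of their site are themselves motivic. This leaves the following problem.

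\begin{ques}\label{q}
Does the whole of $\SHi(k)$ have a synthetic description in terms of the topology of real points? For which fields $k$?
\end{ques}

\textbf{Main results.} For a smooth projective real variety $X$, the classes of algebraic cycles form a subgroup of $H_*(X(\R);\F)$. Using these classes as correspondences, one gets a category of pure motives. An \emph{algebraic spectrum} is a finite spectrum whose mod $2$ homology is identified with the homology of such a motive, compatibly with Steenrod operations. A morphism is a map of spectra which acts on homology by an algebraic correspondence. Thus the mapping spaces are unions of components of mapping spaces of finite spectra. The definition extends to all formally real fields (Definition \ref{algsp}). Applying Pstr\k{a}gowski's construction to algebraic spectra gives a category $\syna(k)$.

We call $k$ \emph{totally archimedean} if all its orderings are archimedean. Examples are $\R$, its real closed subfields, and the formally real algebraic extensions of $\Q$. Our answer to Question \ref{q} is as follows.

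\begin{thm}[Theorem \ref{main} and Proposition \ref{nonarch}]\label{A}
For every formally real field $k$, real realization induces a symmetric monoidal left adjoint
$$\Theta:\SHi(k)\longrightarrow\syna(k).$$
It is an equivalence if $k$ is totally archimedean. Otherwise it is not fully faithful.
\end{thm}

No completion is involved. The main step is a computation of isotropic stable cohomotopy, which we state here over $\R$.

\begin{thm}[Theorem \ref{ff} and Corollary \ref{weights}]\label{Bthm}
Let $X$ be a smooth projective real variety. The map to stable cohomotopy
$$[\Sigma^\infty_+X,\Sigma^{p,q}\ui]\longrightarrow\pi^{p-q}(X(\R))$$
is bijective for $p<2q$. For $p=2q$ it is injective, and its image consists of the elements whose class in $H^q(X(\R);\F)$ is algebraic. Moreover, all groups of morphisms between compact objects of $\SHi(\R)$ are finitely generated.
\end{thm}

In the remaining degrees, the difference between isotropic and synthetic homotopy groups is measured by the non-algebraic homology classes.

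\begin{thm}[Section \ref{last}]
Let $k$ be a subfield of $\R$ with a unique ordering, such as $\Q$ or $\R$. Then $\SHi_{cell}(k)\simeq\syn$ as symmetric monoidal categories. For a smooth projective variety $X$, put $N_*=H_*(X(\R);\F)/\Ha_*(X)$. There is a long exact sequence
$$\dots\to\pi_{p,q}(X_+^{iso})\to\pi_{p-q,q}(\nu\Sigma^\infty_+X(\R))\to\Ext_{\A_*}^{2q-p,q}(\F,N_*)\to\pi_{p-1,q}(X_+^{iso})\to\dots$$
and $X_+^{iso}$ is cellular if and only if $N_*=0$.
\end{thm}

Over $\R$ this recovers \cite[Theorem 7.9]{T}, which is not used in our proofs.

The closest classical relative of Theorem \ref{Bthm} is the theorem of Ischebeck and Sch\"ulting \cite{IS} on the kernel of the real cycle class map. Like them, we rely on approximation in the style of Nash and Tognoli. The formal framework comes from \cite{P}, \cite{HP} and the Chow $t$-structure of \cite{BKWX}. Our method is to use approximation only to prove a surjectivity statement, to transport that statement to function fields by a toric degeneration, and to get injectivity there from a computation of Vishik.\\

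\textbf{Outline.} Section 2 fixes notation. Section 3 presents $\SHi(k)$ as sheaves on pure objects, and Section 4 defines algebraic spectra and $\Theta$. Section 5 contains the geometry, which is all done over $\Q$. In Section 6 we compute maps between pure objects. Theorem \ref{A} is proved in Section 7, and Section 8 returns to $\F$-synthetic spectra.

\section{Notation}

\begin{center}
\begin{tabular}{c|l}
$k$ & a formally real field\\
$\Sper k$ & the profinite space of orderings of $k$\\
$\Sp_k$ & sheaves of spectra on $\Sper k$\\
$\ui$ & the real isotropic sphere spectrum\\
$X_+$, $X^\xi$ & isotropic suspension spectrum and Thom spectrum\\
$E^\vee$ & the dual of $E$\\
$\rho$, $\eta$ & the class of $-1\in k^\times$ and the motivic Hopf map\\
$E/\rho^\infty$ & the cofiber of $E\to E[\rho^{-1}]$\\
$\M$, $\Mb$ & $\mgl\wedge\ui$ and the fiber of $\ui\to\M$\\
$\B$ & $\mathrm{MBP}\wedge\ui$, at the prime $2$\\
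$\HF$, $\MO$ & the usual spectra, or the constant sheaves on them\\
$\A_*$ & the classical dual Steenrod algebra
\end{tabular}
\end{center}

Varieties are quasi-projective, and need not be connected. A scheme \emph{has no real points} if none of its residue fields is formally real. For a variety $X$ over $\Q$, this means $X(\R)=\emptyset$.

For a field extension $F/k$, we write $\pi_{p,q}(E)(F)$ for the homotopy groups of the pullback of $E$ to $F$. As $F$ runs over the finitely generated extensions, these groups detect equivalences, as well as connectivity for the homotopy $t$-structure \cite{Mo}. We use resolution of singularities and the six operations \cite{CD} freely.

\section{Pure isotropic spectra}

In this section, we collect the facts that hold over every formally real field.

Let $Q_n$ be the Pfister quadric of the symbol $\rho^n$. Following \cite[Section 3]{T}, put
$$\ui=\colim_n\widetilde C_n,\qquad \widetilde C_n=\cof(\Sigma^\infty_+\check C(Q_n)\to\un).$$
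This is a very effective idempotent algebra defined over $\Q$, and $\SHi(k)$ is its category of modules. A motivic spectrum is isotropic if and only if its pullback to each $Q_n$ vanishes.

By \cite[Theorem 35]{B1}, $\SH(k)[\rho^{-1}]\simeq\Sp_k$, compatibly with extension of scalars. We denote the localization functor by $\rr$. Over $\R$, and hence over its uniquely ordered subfields, it is given by real points \cite[Proposition 36]{B1}. It kills the $Q_n$, so it factors through $\SHi(k)$. We have $\pi_{p,q}(E[\rho^{-1}])=\pi_{p-q}(\rr E)$.

\begin{lem}\label{open}
Let $X$ be a smooth variety, $\xi\in K_0(X)$, and $U\subset X$ an open subset whose complement has no real points. Then $U^\xi\to X^\xi$ is an equivalence. This applies when $k=\Q$, $U(\R)$ is compact and $X$ is a smooth compactification of $U$.
\end{lem}
\begin{proof}
Some $Q_n$ has a point over each residue field of $Z=X\smallsetminus U$. So $\ui$ vanishes at all points of $Z$, and therefore on $Z$. The first claim follows by localization. For the second, $U(\R)$ is both dense and closed in $X(\R)$.
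\end{proof}

Let $\T$ be the collection of the objects $X^\xi$ with $X$ smooth and projective. It is closed under finite sums, smash products and duals. We use two standard cell structures.
\begin{itemize}
\item[(C1)] Let $U$ be smooth of dimension $d$, with a compactification $X$ whose boundary has simple normal crossings. Then $U_+$ is an iterated extension of the objects $\Sigma^{-j}D^{N}$, where $D$ is a closed stratum of codimension $0\le j\le d$ and $N$ is its normal bundle. Hence $\T$ generates $\SHi(k)$. Since $(D^N)^\vee=D^{-T_X}$, the object $\Sigma^{2d,d}U_+^\vee$ is effective.
\item[(C2)] We have $\M=\colim C_n$, where $C_n\in\T$ is a Thom spectrum on a Grassmannian. The cofiber of the unit $\ui\to C_n$ is an iterated extension of spheres $\Sigma^{2j,j}\ui$ with $j\ge1$. The $\M$-module $\M\wedge\Mb^{\wedge s}$ is a sum of modules $\Sigma^{2j-s,j}\M$ with $j\ge s$, finitely many for each $j$.
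\end{itemize}

\begin{prop}\label{mgl}
\begin{enumerate}
\item $\M$ is a sum of objects $\Sigma^{2j,j}\B$. There are maps of homotopy ring spectra $\B\to\M\to\B$ with composite the identity, and their realizations have the form $\HF\xrightarrow{\iota}\MO\to\HF$.
\item For $T\in\T$ and $p<2q$, we have $\pi_{p,q}(\M\wedge T)=0$. For $Y$ smooth and projective, every element of $\M_{2n,n}(Y)$ is the class of a morphism $Z\to Y$ with $Z$ smooth and projective of dimension $n$.
\item Multiplication by $\rho$ is injective on $\pi_{**}(\M)(F)$, for every field $F\supset k$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We may work over $\Q$. The bundle $\mathcal O(2)$ on $\mathbb P^n$ is trivial away from $\sum x_i^2=0$. By Lemma \ref{open}, the $2$-series of the formal group law of $\M$ is zero. So $2,v_1,v_2,\dots$ vanish in $\pi_{**}(\M)$. In particular $\M$ is $2$-local, and the Quillen idempotent gives the ring maps and the splitting. The summands are indexed by monomials in generators of degrees $i\ne2^j-1$. The same monomials form a basis of $\pi_*\MO$, and $\rr\M=\MO$. Counting dimensions gives $\rr\B=\HF$.

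(2) The corresponding vanishing for $\mgl$ is \cite[Theorem B.1]{BKWX}, combined with duality. The description of $\mgl_{2n,n}(Y)$ by generators follows from the isomorphism $\mgl_{2n,n}=\Omega_n$ \cite{Le,H}. The fiber of $\un\to\ui$ is a colimit of smooth projective varieties, so the vanishing persists after smashing with this fiber. The long exact sequence then gives the vanishing for $\M$, and the surjectivity of $\mgl_{2n,n}(Y)\to\M_{2n,n}(Y)$. Signs are irrelevant since $2=0$.

(3) Let $H$ be the mod $2$ motivic cohomology spectrum. By \cite[Theorem 7.12]{H}, $H=\mathrm{MBP}/(2,v_1,\dots)$. Since these elements vanish in $\pi_{**}(\M)$, the spectrum $\B$ is a retract of $H\wedge\ui$, as observed in \cite[Proposition 3.17]{T}. So it suffices to treat $H\wedge\ui$, and we may assume $F$ formally real.

By \cite[Theorem 3.5]{V}, $\pi_{**}(H\wedge\widetilde C_n)(F)$ is a free module over the quotient of $K^M_*(F)/2$ by the annihilator of $\rho^n$. If an element of this module is killed by $\rho$, its coordinates are killed by $\rho^{n+1}$ in $K^M_*(F)/2$. It therefore maps to zero at stage $n+1$. Hence the colimit has no $\rho$-torsion.
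\end{proof}

\begin{rem}\label{fund}
Real realization respects Thom classes, and turns homotopy purity into the tubular neighbourhood equivalence. So it preserves the class of the diagonal of a smooth projective variety, and hence the fundamental class, which the diagonal determines by duality. Over $\Q$ or $\R$, it thus sends $[Z\to Y]$ to the bordism class of $Z(\R)\to Y(\R)$.
\end{rem}

\begin{dfn}
An object $P$ of $\SHi(k)$ is \emph{pure} if it is compact and the $\M$-module $\M\wedge P$ is a retract of $\M\wedge T$ for some $T\in\T$. A map $f$ of pure objects is a \emph{covering} if $\M\wedge f$ has an $\M$-linear section. We write $\Pu(k)$ for the full subcategory of pure objects.
\end{dfn}

By a \emph{rigid site} we mean a small additive symmetric monoidal $\infty$-category $\mathcal C$, with all objects dualizable, together with a class of coverings. The coverings must include the equivalences and be stable under composition, base change and smashing with objects. We also require that the fiber sequence $A'\to A\to A''$ of a covering, called an \emph{exact sequence}, is a cofiber sequence. The category $\Pu(k)$ is a rigid site. We need the following facts from \cite[Section 2]{P} about the category $\sh(\mathcal C)$ of spherical sheaves of spectra.
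\begin{itemize}
\item[(S1)] It consists of the additive presheaves taking exact sequences to fiber sequences. It has a $t$-structure, compatible with smash products, in which a sheaf is connective when its negative homotopy presheaves vanish locally. On connective sheaves, $\Omega^\infty$ is fully faithful.
\item[(S2)] There is a fully faithful symmetric monoidal functor $\nu:\mathcal C\to\sh(\mathcal C)$, with connective values, such that $\map(\nu A,E)=E(A)$. An additive symmetric monoidal functor from $\mathcal C$ to a stable presentably symmetric monoidal category, which takes exact sequences to cofiber sequences, extends uniquely to a symmetric monoidal left adjoint on $\sh(\mathcal C)$.
\end{itemize}
The next argument is that of \cite{P,HP}.

\begin{prop}\label{sheaves}
Let $\mathcal C\subset\Pu(k)$ be a full subcategory which contains $\ui$ and the $C_n$, and is closed under finite sums, smash products, duals and fibers of coverings. Then $\sh(\mathcal C)\to\SHi(k)$ is fully faithful, with image the localizing subcategory generated by $\mathcal C$. In particular, $\SHi(k)\simeq\sh(\Pu(k))$.
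\end{prop}
\begin{proof}
The right adjoint $E\mapsto\map(-,E)$ preserves colimits. So it suffices to show that the unit $\nu P\to\map(-,P)$ is an equivalence for $P\in\mathcal C$. It is one on $\Omega^\infty$, so we must check that the target is connective.

Let $f:P'\to\Sigma^iP$ with $P'\in\mathcal C$ and $i>0$. By Proposition \ref{mgl}(2), $f$ becomes zero in $\Sigma^i\M\wedge P$, and hence in $\Sigma^iC_n\wedge P$ for some $n$. Thus $f$ vanishes on the covering $C_n^\vee\wedge P'\to P'$.
\end{proof}

\begin{dfn}
An object $E$ of $\SHi(k)$ is \emph{$n$-coconnective} if $[\Sigma^iT,E]=0$ for all $T\in\T$ and $i>n$. For $n=0$ we say \emph{coconnective}.
\end{dfn}

This condition is stable under limits, filtered colimits, extensions, and smashing with objects of $\T$.

\begin{lem}\label{adams}
Let $E$ be coconnective.
\begin{enumerate}
\item $\M\wedge E$ is coconnective, and $\Mb^{\wedge s}\wedge E$ is $(-s)$-coconnective.
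\item For $W$ compact, $[W,E]$ has a finite filtration whose layers are subquotients of the groups $[W,\M\wedge\Mb^{\wedge s}\wedge E]$, $s\ge0$. The same holds for $\pi_{p,q}(-)(F)$, if $F/k$ is finitely generated.
\item $[\Sigma^iP,E]=0$ for all pure $P$ and $i>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from (C2). It implies that $[W,\Mb^{\wedge s}\wedge E]=0$ for large $s$. By (C1), it also implies that $\pi_{p,q}(\Mb^{\wedge s}\wedge E)(F)=0$ for $s>2q-p+\operatorname{trdeg}_kF$. So the Adams filtration is finite, which is (2). Finally, $[\Sigma^iP,\M\wedge\Mb^{\wedge s}\wedge E]$ is a retract of the same group for some $T\in\T$. Hence (1) and (2) give (3).
\end{proof}

\section{Algebraic spectra}

We now construct the target of $\Theta$. Let $\Lambda$ be the ring of continuous functions $\Sper k\to\F$. For $E\in\Sp_k$, the homology $H_*(E)=\pi_*(\HF\wedge E)$ is a graded $\Lambda$-module and an $\A_*$-comodule. The compact objects of $\Sp_k$ are the locally constant families of finite spectra. On them, $H_*$ is a symmetric monoidal functor to graded $\Lambda$-modules.

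\begin{dfn}
For $X$ smooth and projective, put $H_*(X)=H_*(\rr X_+)$. Let $\Ha_*(X)$ be the subgroup spanned by the images of the fundamental classes of smooth projective varieties mapping to $X$.

Consider the additive category with generating objects $X(i)$, $i\in\Z$, in which the morphisms $X(i)\to Y(j)$ are the maps $H_{*-i}(X)\to H_{*-j}(Y)$ defined by elements of $\Ha_*(X\times Y)$. We denote its idempotent completion by $\Mot(k)$.
\end{dfn}

Over $\R$, resolution of singularities shows that $\Ha_*(X)$ is the image of the Borel-Haefliger cycle class map. In general, $\Mot(k)$ is a rigid tensor category with a faithful tensor functor $H_*$ to graded $\Lambda$-modules.

A \emph{triple} $A$ consists of a compact object $|A|$ of $\Sp_k$, a motive $\h(A)\in\Mot(k)$, and an isomorphism $H_*(\h(A))\cong H_*(|A|)$. Triples form a fiber product of rigid symmetric monoidal $\infty$-categories. The space $\Map(A,A')$ is the union of those components of $\Map(|A|,|A'|)$ which act on homology by morphisms of motives. We let $\Ha_n(A)\subset H_n(|A|)$ be the group of morphisms $(\Spec k)(n)\to\h(A)$.

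Every pure object $P$ defines a triple, still denoted by $P$, with $|P|=\rr P$. To see this, consider the symmetric monoidal functor $N\mapsto\pi_*(\HF\wedge_{\MO}\rr N)$ on retracts of the modules $\M\wedge T$. By the Thom isomorphism, these are retracts of finite sums of modules $\Sigma^{2i,i}\M\wedge X_+$. By duality and Proposition \ref{mgl}(2), the functor factors through a full functor to $\Mot(k)$. We apply it to $\M\wedge P$. In particular, $\Ha_n(P)$ is the image of $\pi_{2n,n}(\M\wedge P)$.

\begin{dfn}\label{algsp}
An \emph{algebraic spectrum} is a triple $A$ such that $\Ha_*(A\wedge X_+)$ and $\Ha_*(A^\vee\wedge X_+)$ are $\A_*$-subcomodules for all smooth projective $X$. Algebraic spectra form a full subcategory $\Spa(k)$ of the category of triples. A morphism $f$ is a \emph{covering} if $\h(f)$ is a split epimorphism.
\end{dfn}

\begin{lem}\label{site}
The category $\Spa(k)$ is a rigid site. The construction above is a symmetric monoidal functor $\Pu(k)\to\Spa(k)$ which preserves exact sequences.
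\end{lem}
\begin{proof}
For $P$ pure, the coaction on $H_*(\rr P)$ is lifted by the map $\M\wedge P\to\M\wedge\M\wedge P$ inserting a unit. By (C2), $\pi_{2*,*}(\M\wedge\M\wedge P)$ is a sum of copies of $\pi_{2*,*}(\M\wedge P)$, along a basis defined over $\Q$. So its image lies in $\A_*\otimes\Ha_*(P)$, and $\Ha_*(P)$ is a subcomodule. Hence pure objects are algebraic spectra.

Algebraic spectra are clearly closed under finite sums and duals. Given $A$ and $A'$, choose $X$ and $Y$ such that $\h(A)$ and $\h(A')$ are retracts of sums of twists of $\h(X_+^\vee)$ and $\h(Y_+^\vee)$. Then $\Ha_*(A\wedge A'\wedge Z_+)$ is the image of
$$\Ha_*(A\wedge X_+)\otimes\Ha_*(A'\wedge Y_+)\otimes\Ha_*(X_+^\vee\wedge Y_+^\vee\wedge Z_+)$$
under the evaluation maps, so it is a subcomodule. The same applies to the duals. Thus $A\wedge A'$ is an algebraic spectrum.

If $f:A\to A''$ is a covering, put $A'=(\fib|f|,\ker\h(f))$. Then $\Ha_*(A'\wedge X_+)$ is the kernel of $f$ on $\Ha_*(A\wedge X_+)$, and $\Ha_*(A'^\vee\wedge X_+)$ is the image of $\Ha_*(A^\vee\wedge X_+)$. So $A'$ is an algebraic spectrum. Since the sequence of motives is split, $A'\to A\to A''$ is both a fiber and a cofiber sequence. The base change of $f$ along $A_1\to A''$ is the fiber of the covering $A\oplus A_1\to A''$. The remaining assertions are immediate.
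\end{proof}

\begin{dfn}
Put $\syna(k)=\sh(\Spa(k))$. We denote by
$$\Theta:\SHi(k)\simeq\sh(\Pu(k))\longrightarrow\syna(k)$$
the symmetric monoidal left adjoint given by Lemma \ref{site} and (S2).
\end{dfn}

\section{Isotropic cobordism over the rationals}

In this section $k=\Q$. Our aim is to prove that $\M/\rho^\infty$ is coconnective.

The first lemma is a form of Tognoli's theorem; see \cite{AK} for the theory over $\R$ and \cite{GS} over $\Q$. We include a proof. It combines the description of cycles by maps to quadrics, as in \cite{AF}, with approximation of maps to homogeneous spaces, as in \cite{BK}.

\begin{lem}\label{approx}
Let $W$ be an open subset of a smooth projective variety $Y$, and let $x\in\MO_n(W(\R))$. If the image of $x$ in $\MO_n(Y(\R))$ comes from $\M_{2n,n}(Y)$, then $x$ comes from $\M_{2n,n}(W)$.
\end{lem}
\begin{proof}
We may assume $Y$ connected and $n\ge0$. Let $Z_0\to Y$ represent the image of $x$, with $Z_0$ smooth and projective. By Lemma \ref{open} and Remark \ref{fund}, it suffices to represent $x$ by a morphism $Z_1\to W$ with $Z_1$ smooth of dimension $n$ and $Z_1(\R)$ compact.

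\emph{Step 1: a section of a quadric bundle.} Let $\mathbf S^N\subset\mathbb A^{N+1}$ be the unit sphere. The functions $x_ix_j/\sum x_l^2$ embed $\mathbb P^m\smallsetminus\{\sum x_l^2=0\}$ as a closed subscheme of a sphere. So any projective variety $V$ has an open subset $V^\circ\supset V(\R)$ which is closed in $\mathbf S^N$ for all large $N$.

Embed $Z_0^\circ$ in $\mathbf S^N$, with $N\ge2n+4$. Let $G$ be the Grassmannian of $(N-n)$-planes in $\mathbb A^{2N}$, with tautological bundle $\gamma$. The normal bundle of $Z_0^\circ$ is classified by a map to $G$. We obtain a closed embedding of $Z_0^\circ$ in $Y\times G\times\mathbf S^N$. Put
$$X=Y^\circ\times G^\circ\times\mathbf S^N,\qquad Z=Z_0^\circ\cap X,\qquad \mathcal V=T_Y\oplus T_G\oplus\gamma.$$
Then $X$ is affine, $X(\R)$ is compact, $Z(\R)=Z_0(\R)$, and the normal bundle of $Z$ in $X$ is isomorphic to $\mathcal V|_Z$.

Let $I$ be the ideal of $Z$. Lift $\mathcal V^\vee\to I/I^2$ to a map $s_0:\mathcal V^\vee\to I$, with image $J$. By Nakayama's lemma, there is $z\in I$ with $(1-z)I\subset J$. Hence $I=J+(z)$, and $4z(1-z)=\phi_0(s_0)$ for some section $\phi_0$ of $\mathcal V^\vee$. On $\mathcal E=\mathcal V\oplus\mathcal V^\vee\oplus\mathcal O$, consider the form $q(s,\phi,w)=\phi(s)+w^2$, and put
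$$Q=\{q=1\},\qquad Q_+=\{s=0,\ w=1\}\subset Q.$$
The section $v_0=(s_0,\phi_0,1-2z)$ of $Q$ is transverse to $Q_+$, and $v_0^{-1}(Q_+)=Z$.

\emph{Step 2: a homotopy.} Choose a metric on $\mathcal V$ over $X(\R)$. The map $\pi(s,\phi,w)=(s,w)/|(s,w)|$ from $Q(\R)$ to the sphere bundle $S(\mathcal V\oplus\R)$ is a fiberwise homotopy equivalence, with section $(s,w)\mapsto(s,\langle s,-\rangle,w)$. The preimage of the pole $(0,1)$ is $Q_+(\R)$.

By the Pontryagin-Thom construction, homotopy classes of sections of the sphere bundle correspond to bordism classes of closed $n$-submanifolds of $X(\R)$ with normal bundle $\mathcal V$. We are in the stable range, and the map $G(\R)\times S^N\to BO$ classifying $\gamma$ is $(n+1)$-connected. So this bordism set is $\MO_n(Y(\R))$. In the same way, submanifolds lying over $W(\R)$ represent all of $\MO_n(W(\R))$.

It follows that $v_0$ is homotopic to a smooth section $v_1$ of $Q(\R)$, transverse to $Q_+(\R)$, such that $v_1^{-1}(Q_+(\R))$ lies over $W(\R)$ and represents $x$. The part of $X(\R)$ over $Y\smallsetminus W$ is compact. So every transverse section which is $C^0$-close to $v_1$ has the same two properties.

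\emph{Step 3: approximation.} Let $b$ be the symmetric bilinear form with $b(v,v)=q(v)$. If $q(e)\ne0$, the map $R_e(v)=2b(v,e)e/q(e)-v$ is an isometry. For points $v,v'$ in a fiber of $Q(\R)$ with $b(v,v')>-1$, we have $q(v+v')>0$ and $R_{v+v'}(v)=v'$. Subdividing the homotopy gives
$$v_1=R_{e_l}\cdots R_{e_1}(v_0),$$
for continuous sections $e_i$ of $\mathcal E$ over $X(\R)$ with $q(e_i)>0$. The bundle $\mathcal E$ is a summand of a trivial bundle. By the Weierstrass theorem, the $e_i$ can be approximated by algebraic sections defined over $\Q$. This yields a section $v$ of $Q$ which is close to $v_1$, and is algebraic on an open subset $X'\supset X(\R)$.

It remains to arrange transversality. Let $a_1,\dots,a_r$ generate $\mathcal E$, and put $v_t=R_{v+\sum t_ia_i}(v)$ for $t\in\mathbb A^r$. The derivative of $e\mapsto R_e(v)$ at $e=v$ is multiplication by $2$ on $v^\perp$. So the resulting rational map $X'\times\mathbb A^r\dashrightarrow Q$ is defined and smooth on an open neighbourhood $O$ of $X'\times0$. By generic smoothness, $v_t$ is transverse to $Q_+$ on the fiber $O_t$ for general $t$. If $t\in\Q^r$ is also small, then $O_t\supset X(\R)$ and $v_t$ is close to $v_1$. We take for $Z_1$ the part of $v_t^{-1}(Q_+)\subset O_t$ lying over $W$.
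\end{proof}

The second lemma converts cohomology in arbitrary degree into homology in degree $(2n,n)$.

\begin{lem}\label{toric}
Let $U$ be a smooth variety of dimension $d$ with trivial tangent bundle, and let $c\ge0$. There are a smooth variety $W$, projective if $c=0$, and a cofiber sequence
$$N\longrightarrow W_+\longrightarrow\Sigma^{2d,d}U_+^\vee\wedge(\gm^c)_+$$
in which $N$ is an iterated extension of objects $\Sigma^jT$ with $T\in\T$ and $j\ge0$.
\end{lem}
\begin{proof}
We work in $\SH(\Q)$ and localize at the end. For a variety $p:X\to\Spec\Q$, put $\omega_X=p^!\un$ and $\Pi(X)=p_!\omega_X$. This is the suspension spectrum if $X$ is smooth. For $D\subset X$ closed, with open complement $j:U\to X$, put
$$\Pi(X,D)=\cof(\Pi(D)\to\Pi(X))=p_!j_*\omega_U.$$
This object is unchanged by proper modifications which are isomorphisms over $U$. If $X$ is projective and $U$ is as in the statement, it is $\Sigma^{2d,d}U_+^\vee$.

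\emph{Step 1.} Let $X$ be any variety, and $D$ the zero scheme of a section $s$ of a line bundle $L$. Let $f:X_1\to X$ be the subscheme $\{uv=s\}$ of $\mathbb A^1\times L$, and put $D_1=f^{-1}(D)$. We claim that
$$\Pi(X_1,D_1)\simeq\Pi(X,D)\wedge(\gm)_+.$$
Compactify $f$ to the conic bundle $\bar f:\bar X_1=\{uv=sw^2\}\to X$. The boundary $i:\{w=0\}\to\bar X_1$ consists of two disjoint sections, and $\bar f$ is smooth near them. Let $\mathcal G$ be the $*$-pushforward of $\omega$ from $\bar f^{-1}(U)$ to $\bar X_1$. We have a cofiber sequence
$$f_!(\mathcal G|_{X_1})\longrightarrow\bar f_*\mathcal G\longrightarrow\bar f_*i_*i^*\mathcal G.$$
The middle term lies in the image of the fully faithful functor $j_*$. By base change, $\mathcal G\simeq\bar f^!j_*\omega_U$. So the restriction of $\mathcal G$ to each of the two sections is a Thom twist of $j_*\omega_U$, and the third term lies in the image of $j_*$ as well. Hence so does the first. Since $f^{-1}(U)=U\times\gm$, the first term is $j_*\omega_U\wedge(\gm)_+$. Applying $p_!$ proves the claim.

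\emph{Step 2.} Now let $X$ be a smooth compactification of $U$ with boundary divisor $D=\{s=0\}$. Put
$$X_c=\{u_1v_1=\dots=u_cv_c=s\},$$
and let $D_c$ be the preimage of $D$. Iterating Step 1 gives $\Pi(X_c,D_c)\simeq\Sigma^{2d,d}U_+^\vee\wedge(\gm^c)_+$.

The torus $\gm^c$ acts on $X_c$ by $(t_iu_i,t_i^{-1}v_i)$. Functorial resolution gives an equivariant projective morphism $W\to X_c$ which is an isomorphism away from $D_c$, such that $W$ is smooth and the reduced preimage $\Delta$ of $D_c$ has simple normal crossings. Then $\Pi(W,\Delta)=\Pi(X_c,D_c)$, and we take $N=\Pi(\Delta)$.

\emph{Step 3.} By Mayer-Vietoris for closed covers, $N$ is an iterated extension of non-negative suspensions of objects $S_+$, where $S$ is a connected component of an intersection of components of $\Delta$. Such an $S$ is smooth, irreducible and stable under the torus. For each $i$, one of $u_i$ and $v_i$ vanishes on $S$. Choose a cocharacter which acts with weight $1$ on the other one.

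Then $S$ maps properly and equivariantly to a vector bundle over $D$ with its scaling action. So the fixed locus in $S$ is projective, and all limits at $t=0$ exist. By the Bia{\l}ynicki-Birula theorem \cite[Theorem A.2]{HPL}, $S$ has a filtration by closed subsets whose strata are affine space bundles over smooth projective varieties. By homotopy purity, $S_+$ is an iterated extension of objects of $\T$.
\end{proof}

\begin{thm}\label{key}
Over $\Q$, the spectrum $\M/\rho^\infty$ is coconnective.
\end{thm}
\begin{proof}
Consider the $t$-structure on $\M$-modules whose connective part is generated by the $\M\wedge T$. By Proposition \ref{mgl}(2), a connective module $E$ has $\pi_{p,q}(E\wedge T)=0$ for $p<2q$. Put
$$\M'=\fib\big(\M[\rho^{-1}]\to\tau_{\le0}(\M/\rho^\infty)\big).$$
The cofiber of $\M\to\M'$ is $\tau_{\ge1}(\M/\rho^\infty)$, and we must show that it vanishes. By construction, $\M'$ is connective, and $\M_{2n,n}(Y)\to\M'_{2n,n}(Y)$ is onto for $Y$ smooth and projective.

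Let $W$ be any smooth variety. By (C1), $\pi_{2n+1,n}(\tau_{\le0}(\M/\rho^\infty)\wedge W_+)=0$. So $\M'_{2n,n}(W)$ embeds in $\MO_n(W(\R))$. Its elements satisfy the hypothesis of Lemma \ref{approx}, for any smooth compactification $Y$ of $W$. Therefore
\begin{equation}\label{onto}
\M_{2n,n}(W)\longrightarrow\M'_{2n,n}(W)\quad\text{is onto.}
\end{equation}

Now let $U$ be as in Lemma \ref{toric}, and put $E=\Sigma^{2d,d}U_+^\vee$. We claim that $\pi_{2m+c,m}(\M\wedge E)\to\pi_{2m+c,m}(\M'\wedge E)$ is onto for all $m$ and $c$. If $c<0$ the target vanishes, by the case $c=0$ of that lemma. If $c\ge0$, put $n=m+c$. The map is then a direct summand of
$$\pi_{2n,n}(\M\wedge E\wedge(\gm^c)_+)\longrightarrow\pi_{2n,n}(\M'\wedge E\wedge(\gm^c)_+).$$
With $W$ and $N$ as in Lemma \ref{toric}, the target is a quotient of $\M'_{2n,n}(W)$, because $\pi_{2n-1,n}(\M'\wedge N)=0$. So \eqref{onto} proves the claim.

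Passing to the colimit over $U$, we see that $\pi_{**}(\M)(F)\to\pi_{**}(\M')(F)$ is onto for every finitely generated field $F/\Q$. It is injective by Proposition \ref{mgl}(3), since $\M\to\M[\rho^{-1}]$ factors through $\M'$. Hence $\M\simeq\M'$.
\end{proof}

\section{Maps between pure spectra}

We next pass from cobordism to the sphere, and from $\Q$ to larger fields.

\begin{prop}\label{sphere}
If $k$ is totally archimedean, then $\ui/\rho^\infty$ is coconnective.
\end{prop}
\begin{proof}
First let $k=\Q$. Put $E_n=\cof(\rho^n:\ui\to\Sigma^{n,n}\ui)$, so that $\ui/\rho^\infty=\colim E_n$. The spectrum $\M\wedge E_n$ is the fiber of $\rho^n:\M/\rho^\infty\to\Sigma^{n,n}\M/\rho^\infty$. It is coconnective by Theorem \ref{key}. By Lemma \ref{adams}(1), the $\mgl$-nilpotent completion of $E_n$ is coconnective. We show that $E_n$ equals this completion.

As in \cite[Proposition 4.2]{T}, the Euler characteristic of $\Spec\Q(\sqrt{-1})$ gives $2+\eta\rho=0$ in $\pi_{0,0}(\ui)$. So a power of $2$ kills $E_n$, and $E_n$ is $2$-complete. Over a field of finite virtual $2$-cohomological dimension, the $2$-completion of a very effective spectrum is $\eta$-complete \cite[Theorem 5.1]{BH}. For a spectrum which is connective in the homotopy $t$-structure, $\eta$-completion agrees with $\mgl$-nilpotent completion \cite{Ma}. This settles the case $k=\Q$.

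In general, take $y\in[\Sigma^iX^\xi,\ui/\rho^\infty]$, with $i>0$ and $X$ smooth and projective over $k$. By continuity, $X$, $\xi$ and $y$ descend to a smooth projective family $\mathcal X\to S$. Here $S\subset\mathbb A^m_\Q$ is smooth and closed, and the original data are the fiber at a point $a\in S(k)$.

The open sets $\{\sum a_j^2<N\}$, $N\in\mathbb N$, cover the compact space $\Sper k$, because all orderings are archimedean. So for large $N$ the element $N-\sum a_j^2$ is totally positive. By Artin's theorem it is a sum of squares, say of $r$ squares. We may choose $N$ not to be a critical value of $\sum x_j^2$ on $S$. Then $a$ lifts to the smooth $\Q$-variety
$$S'=\Big\{(x,t)\in S\times\mathbb A^r:\ \sum x_j^2+\sum t_l^2=N\Big\},$$
whose real locus is compact. The real locus of $\mathcal X'=\mathcal X\times_SS'$ is compact too, and $\xi$ extends to a smooth compactification of $\mathcal X'$. By Lemma \ref{open}, $(\mathcal X')^\xi$ is equivalent to an object of $\T$ over $\Q$. So $y$ vanishes on $\mathcal X'$, and hence on $X$.
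\end{proof}

\begin{thm}\label{ff}
If $k$ is totally archimedean, the functor $\Pu(k)\to\Spa(k)$ is fully faithful.
\end{thm}
\begin{proof}
By duality it suffices to consider maps from $\ui$ to a pure object $P$. By Proposition \ref{sphere} and Lemma \ref{adams}(3), $P/\rho^\infty$ is coconnective. So $\pi_{i,0}(P)\to\pi_i(\rr P)$ is bijective for $i>0$ and injective for $i=0$.

Let $x\in\pi_0(\rr P)$ have algebraic Hurewicz image in $H_0(\rr P)$. Lift this image to $\pi_{0,0}(\M\wedge P)$, and apply the idempotent $\M\to\B\to\M$. The result realizes to the Hurewicz image of $x$ in $\MO_0(\rr P)$, since $\iota$ is unital. So $x$ maps to zero in $\pi_{0,0}(\M\wedge P/\rho^\infty)$. But $\pi_{0,0}(\Mb\wedge P/\rho^\infty)=0$ by Lemma \ref{adams}(1). Hence $x$ maps to zero in $\pi_{0,0}(P/\rho^\infty)$, and it lifts to $\pi_{0,0}(P)$.
\end{proof}

\begin{cor}\label{weights}
Let $k$ be totally archimedean.
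\begin{enumerate}
\item If $E\in\SHi(k)$ is effective and $F/k$ is finitely generated, then $\pi_{p,q}(E/\rho^\infty)(F)=0$ for $q<-\operatorname{trdeg}_kF$.
\item If $\Sper k$ is finite and $E,E'$ are compact, the kernel and cokernel of $[E,E']\to[\rr E,\rr E']$ are finite $2$-groups. In particular, $[E,E']$ is finitely generated.
\end{enumerate}
\end{cor}
\begin{proof}
Let $X$ be smooth and projective. The group $\pi_{p,q}(\M\wedge X_+/\rho^\infty)$ vanishes for $p>2q$. For $p\le2q$ it is a quotient of $\MO_{p-q}(\rr X_+)$, by Proposition \ref{mgl}(2). So it vanishes if $q<0$, and it is a finite $2$-group if $\Sper k$ is finite. By (C2) and Lemma \ref{adams}(2), both statements hold for $\pi_{p,q}(X_+/\rho^\infty)$.

A thick subcategory argument now gives (2). The objects $X_+$ generate the effective isotropic spectra, which gives (1) for $F=k$. For general $F$, apply this case to the effective spectra $E\wedge\Sigma^{2d,d}U_+^\vee$, where $U$ runs over the smooth models of $F$ and $d=\dim U$.
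\end{proof}

\section{Comparison with algebraic synthetic spectra}

In this section, we show that every algebraic spectrum comes from a pure isotropic spectrum. Until Proposition \ref{nonarch}, the field $k$ is totally archimedean, and we regard $\Pu(k)$ as a full subcategory of $\Spa(k)$.

\begin{lem}\label{factor}
\begin{enumerate}
\item For $A\in\Spa(k)$ and large $n$, the unit map $A\to C_n\wedge A$ factors through an object of $\T$. There is also a covering $T\to A$ with $T\in\T$.
\item A map of pure objects which is a covering in $\Spa(k)$ is a covering in $\Pu(k)$.
\end{enumerate}
\end{lem}
\begin{proof}
A morphism $u:\h(A)\to\h(A')$ is an element of $\Ha_0(A^\vee\wedge A')$. So it defines a map $|A|\to\HF\wedge|A'|$. Composing with $\iota$ gives $|A|\to\MO\wedge|A'|$. The homology class of this map is obtained from the coaction on $u$, so it lies in $H_*(\MO;\F)\otimes\Ha_*(A^\vee\wedge A')$. The mod $2$ homology of a real Grassmannian is spanned by Schubert classes. Hence, for large $m$, the map comes from a morphism of algebraic spectra
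$$\hat u:A\longrightarrow C_m\wedge A'.$$

Choose $T\in\T$ and morphisms $u:\h(A)\to\h(T)$ and $u':\h(T)\to\h(A)$ with $u'u=1$. The multiplication of $\M$ restricts to $C_m\wedge C_m\to C_n$ for large $n$. Consider
$$A\xrightarrow{\ \hat u\ }C_m\wedge T\xrightarrow{1\wedge\hat u'}C_m\wedge C_m\wedge A\longrightarrow C_n\wedge A.$$
As $\iota$ is a ring map, this composite becomes the unit map in $\MO\wedge|A|$. So it is the unit map once $n$ is large enough. Applying this to $A^\vee$ and dualizing, we find that the covering $C_n^\vee\wedge A\to A$ factors through an object of $\T$. This proves (1).

For (2), let $u$ be a section of $\h(f)$. Then $\hat u$ induces a section of $\M\wedge f$.
\end{proof}

Let $\Theta_*$ be the right adjoint of $\Theta$, and let $\tau_{\ge0}$ be the connective cover in $\sh(\Pu(k))\simeq\SHi(k)$. For an algebraic spectrum $A$, put
$$\widetilde A=\tau_{\ge0}\Theta_*\nu A.$$
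This is a lax symmetric monoidal functor of $A$. We have $\Map(P,\widetilde A)=\Map(P,A)$ for $P$ pure, and $\widetilde P=P$.

\begin{lem}\label{tilde}
\begin{enumerate}
\item The map $\widetilde A\wedge P\to\widetilde{A\wedge P}$ is an equivalence for $P$ pure.
\item There is a lax monoidal natural equivalence $\rr\widetilde A\simeq|A|$, and $\widetilde A/\rho^\infty$ is coconnective.
\item The $\M$-module $\M\wedge\widetilde A$ is a retract of $\M\wedge T$ for some $T\in\T$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The functor $-\wedge P$ commutes with $\Theta_*$, as $P$ is dualizable. It is $t$-exact, as both it and its adjoint $-\wedge P^\vee$ preserve connective objects.

(2) By (S2), $A\mapsto|A|$ extends to a symmetric monoidal left adjoint on $\syna(k)$, whose composite with $\Theta$ is $\rr$. Applying it to $\Theta\widetilde A\to\nu A$ gives the natural map. By construction, the composite
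$$\Map(P,\widetilde A)\to\Map(\rr P,\rr\widetilde A)\to\Map(\rr P,|A|)$$
is an inclusion of components. Taking $P=\Sigma^{-2n,-n}\ui$, we see that $\pi_{j-n,-n}(\widetilde A)\to\pi_j|A|$ is bijective for $j+n>0$. The colimit over $n$ gives $\rr\widetilde A\simeq|A|$. The same inclusion of components then shows that $\widetilde A/\rho^\infty$ is coconnective.

(3) By (1) and Lemma \ref{factor}, the unit $\widetilde A\to\M\wedge\widetilde A$ factors through some $T\in\T$.
\end{proof}

\begin{prop}\label{eff}
For every algebraic spectrum $A$, some twist $\Sigma^{2r,r}\widetilde A$ is effective.
\end{prop}
\begin{proof}
In this proof, connectivity refers to the homotopy $t$-structure. After twisting, we may assume that $\M\wedge\widetilde A$ is effective and connective. Apply Lemma \ref{adams}(2) to $\widetilde A/\rho^\infty$. It shows that $\widetilde A/\rho^\infty$ is connective, and that $\widetilde A$ satisfies the conclusion of Corollary \ref{weights}(1). The spectrum $\widetilde A[\rho^{-1}]$ lies in the thick subcategory generated by $\un[\rho^{-1}]$. Hence $\widetilde A$ is bounded below.

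The effective cover $f_0\widetilde A$ is isotropic, because $f_0$ commutes with smooth base change. It is bounded below by \cite[Proposition 4]{B2}. Let $E$ be the cofiber of $f_0\widetilde A\to\widetilde A$. Then $E$ is bounded below, its homotopy sheaves of weight $0$ vanish, and $\mgl\wedge E=\M\wedge E$ is effective. Moreover, $E$ satisfies the conclusion of Corollary \ref{weights}(1).

Suppose that $E$ is $i$-connective. Fix a finitely generated $F/k$ and put $G_n=\pi_{i-n,-n}(E)(F)$. We have $G_0=0$, and $\rho:G_n\to G_{n+1}$ is bijective for large $n$.

The lowest homotopy module of $\mgl$ is $K_*^{MW}/\eta$ \cite[Theorem 3.8]{H}. So $\mgl\wedge E$ is $i$-connective, and its $i$-th homotopy module is that of $E$ modulo $\eta$. This module vanishes in weight $0$. The connectivity of an effective spectrum is detected in weight $0$ \cite[Proposition 4]{B2}, so the module vanishes altogether. Thus $\eta:G_{n+1}\to G_n$ is onto for all $n$. For large $n$, we get
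$$G_n=\eta^nG_{2n}=\eta^n\rho^nG_n=\rho^n\eta^nG_n\subset\rho^nG_0=0.$$
Since $\eta$ is onto, all $G_n$ vanish. So $E$ is $(i+1)$-connective. By induction, $E=0$.
\end{proof}

\begin{thm}\label{main}
If $k$ is totally archimedean, then $\Pu(k)\to\Spa(k)$ is an equivalence of rigid sites. Hence $\Theta:\SHi(k)\to\syna(k)$ is a symmetric monoidal equivalence.
\end{thm}
\begin{proof}
Fix an algebraic spectrum $A$. Let $Z(A')$ be the cofiber of $\widetilde A\wedge\widetilde{A'}\to\widetilde{A\wedge A'}$. We show that $Z=Z(A')$ is zero.

By Lemma \ref{tilde}(1), we have $Z(P)=0$ and $Z(P\wedge A')\simeq P\wedge Z$ for $P$ pure. Lemma \ref{factor}(1) then shows that $Z\to\M\wedge Z$ is null. So $\M\wedge Z=0$, and $Z\simeq\Mb^{\wedge s}\wedge Z$ for all $s$. A twist of $Z$ is effective by Proposition \ref{eff}, and $\Sigma^{0,-1}\Mb$ is effective by (C2). Hence all twists of $Z$ are effective. Corollary \ref{weights}(1) gives $Z/\rho^\infty=0$. Finally, $Z[\rho^{-1}]=0$ by Lemma \ref{tilde}(2). So $Z=0$.

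Thus $A\mapsto\widetilde A$ is symmetric monoidal. It follows that $\widetilde A$ is dualizable, hence compact. By Lemma \ref{tilde}(3) it is pure. The identity of $\widetilde A$ corresponds to a morphism $e:\widetilde A\to A$ in $\Spa(k)$, and every morphism from a pure object to $A$ factors through $e$. By Lemma \ref{factor}(1), $\h(e)$ is a split epimorphism. By Lemma \ref{tilde}(2), $|e|$ is an equivalence. Since $H_*$ is faithful on motives, $e$ is an equivalence.

This proves essential surjectivity. Theorem \ref{ff} and Lemma \ref{factor}(2) complete the proof.
\end{proof}

The hypothesis on $k$ is necessary. Related failures for divisors over non-archimedean real closed fields were found by Benoist and Wittenberg \cite{BW}. Our example uses the classical obstruction coming from fans of orderings.

\begin{prop}\label{nonarch}
Suppose that $k$ has a non-archimedean ordering. There is a smooth projective curve $C$ of genus $1$ such that, for every $d\ge2$, the map
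$$\rho:[(C^d)_+,\Sigma^{d-1,d-1}\ui]\longrightarrow[(C^d)_+,\Sigma^{d,d}\ui]$$
is not onto, where $C^d$ is the $d$-fold product. Consequently $\Theta$ is not fully faithful.
\end{prop}
\begin{proof}
Let $R$ be the real closure at this ordering, and let $\epsilon\in k$ be a positive infinitesimal. Let $C$ be the smooth projective model of
$$u^2=(x^2-\epsilon^4)(1-x^2).$$
The residue fields at the zeros and poles of $x$ contain $\sqrt{-1}$. By Lemma \ref{open}, $x$ defines a class $[x]\in[C_+,\Sigma^{1,1}\ui]$. We show that $[x_1]\cdots[x_d]$ is not divisible by $\rho$, even over $F=k(C^d)$.

Let $v$ be the valuation of $R$ whose ring is the convex hull of $\Z$, and let $\Gamma$ be its value group. Put $y_i=x_i/\epsilon$. Extend $v$ to $R(y_1,\dots,y_d)$, with values in the lexicographic product $\Gamma\times\Z^d$, by sending the $y_i$ to the standard basis of $\Z^d$. Let $L$ be the henselization. The element
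$$(x_i^2-\epsilon^4)(1-x_i^2)/x_i^2=(1-\epsilon^2y_i^{-2})(1-\epsilon^2y_i^2)$$
has residue $1$, so it is a square in $L$. Hence $F$ embeds in $L$.

Every $f\in L^\times$ has the form $cy^m(1+a)$, with $c\in R^\times$, $m\in\Z^d$ and $v(a)>0$. By the Baer-Krull theorem, each $\delta\in\F^d$ gives an ordering in which $f$ has sign $\operatorname{sgn}(c)(-1)^{\delta\cdot m}$. Realizing at these orderings and reducing mod $2$, we get a ring homomorphism from $\bigoplus_j\pi_{-j,-j}(\ui)(F)$ to the functions $\F^d\to\F$. It sends $[f]$ to the indicator function of $\{f<0\}$, which is an affine function of $\delta$. In particular, it sends $\rho$ to $1$ and $[x_i]$ to $\delta_i$.

The group $\pi_{1-d,1-d}(\ui)(F)$ is a quotient of $K^{MW}_{d-1}(F)$, since the fiber of $\un\to\ui$ is connective. So it is generated by symbols of length $d-1$ \cite{Mo}. Its elements therefore give polynomial functions of degree less than $d$. The function $\delta_1\cdots\delta_d$ is not of this kind. This proves the first claim.

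If $\Theta$ were fully faithful, realization would identify
$$[X_+,\Sigma^{j,j}\ui]=\pi_j\Map(X_+,\Sigma^{2j,j}\ui)$$
with $[\rr X_+,\un]$, for all smooth projective $X$ and all $j\ge1$. The map in the statement would then be bijective.
\end{proof}

\section{Relation to $\F$-synthetic spectra}\label{last}

In this section, $k$ is a subfield of $\R$ with a unique ordering. Thus $\Sp_k$ is the category of spectra and $\Lambda=\F$. Recall that $\syn$ consists of the spherical sheaves on finite spectra, the coverings being the maps that are onto in mod $2$ homology. As in \cite{T}, the synthetic sphere of bidegree $(t,w)$ is $\Sigma^{t-w}\nu S^w$.

\begin{cor}
There is a symmetric monoidal equivalence $\syn\simeq\SHi_{cell}(k)$.
\end{cor}
\begin{proof}
The sums of Tate motives in $\Mot(k)$ form the category of finite graded $\F$-vector spaces. So the triples with Tate motive form the category of finite spectra. They are algebraic spectra, since $\Ha_*(A\wedge X_+)=H_*(|A|)\otimes\Ha_*(X)$ for such $A$. Their coverings are the homology surjections.

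By Theorem \ref{main} and Proposition \ref{sheaves}, we get a fully faithful symmetric monoidal left adjoint $\syn\to\SHi(k)$. Its image is $\SHi_{cell}(k)$, because $\syn$ is generated by its spheres \cite{La}.
\end{proof}

By (S2), the functor $A\mapsto\nu|A|$ extends to a symmetric monoidal left adjoint $\Phi:\SHi(k)\to\syn$. It is left inverse to the embedding just constructed.

\begin{thm}\label{les}
Let $P$ be pure, and put $N_*=H_*(\rr P)/\Ha_*(P)$. There is a long exact sequence
$$\dots\to\pi_{p,q}(P)\xrightarrow{\ \Phi\ }\pi_{p-q,q}(\nu\rr P)\to\Ext^{2q-p,q}_{\A_*}(\F,N_*)\to\pi_{p-1,q}(P)\to\dots$$
\end{thm}
\begin{proof}
Let $\Phi_*$ be the right adjoint of $\Phi$. Put $P'=\Phi_*\nu\rr P$, and let $E$ be the cofiber of $P\to P'$. For $T\in\T$ we have $\Map(T,P')=\Map(\rr T,\rr P)$. So $E$ is coconnective by Theorem \ref{ff}. It remains to compute $\pi_{**}(E)$.

The functor $\nu$ from spectra to $\syn$ preserves filtered colimits, and $\pi_{**}(\nu\HF)$ is a polynomial ring over $\F$ on the deformation parameter \cite[Section 4]{P}. By (C2) and the projection formula,
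$$\pi_{p,q}(\M^{\wedge s+1}\wedge P')=\pi_{p-q,q}\,\nu(\MO^{\wedge s+1}\wedge\rr P).$$
This group is $\pi_{p-q}(\MO^{\wedge s+1}\wedge\rr P)$ for $p\ge2q$, and is zero otherwise. Passing to a retract, we find that $\pi_{p,q}(\B^{\wedge s+1}\wedge P')$ is $(\A_*^{\otimes s}\otimes H_*(\rr P))_{p-q}$ for $p\ge2q$, and is zero otherwise.

By Propositions \ref{mgl} and \ref{sphere}, $\pi_{p,q}(\B^{\wedge s+1}\wedge P)$ maps isomorphically to this group if $p\ne2q$. If $p=2q$, it maps isomorphically onto the subgroup $(\A_*^{\otimes s}\otimes\Ha_*(P))_q$. Hence $\pi_{**}(\B^{\wedge\bullet+1}\wedge E)$ is the cobar complex of $N_*$, placed in bidegrees $(2q,q)$.

So the $\B$-based Adams spectral sequence of $E$ collapses at the second page. It converges by Lemma \ref{adams}(1), since the fiber of $\ui\to\B$ is a retract of $\Mb$. We conclude that $\pi_{p,q}(E)=\Ext^{2q-p,q}_{\A_*}(\F,N_*)$.
\end{proof}

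\begin{cor}\label{cellular}
A smooth projective variety $X$ is cellular in $\SHi(k)$ if and only if $\Ha_*(X)=H_*(X(\R);\F)$. In particular, it is not cellular if $X$ is connected and $X(\R)$ has at least two components.
\end{cor}
\begin{proof}
If all classes on $X$ are algebraic, so are all classes on $X\times X$. Then the motive of $X$ is a sum of Tate motives, and $X_+$ is cellular.

Conversely, $\Phi$ is bijective on the homotopy groups of cellular objects. So if $X_+$ is cellular, Theorem \ref{les} gives $\Ext^{0,*}_{\A_*}(\F,N_*)=0$. Since the elements of lowest degree in $N_*$ are primitive, $N_*=0$.

Finally, if $X$ is connected, its algebraic classes of top degree are spanned by the fundamental class. This gives the last assertion.
\end{proof}

\end{document}
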